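# Escaping sets of entire functions of completely regular growth: arbitrary zeros and the sharp error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Chyzhykov proved that $I(f)\cap J(f)$ has positive area for certain entire functions of completely regular growth whose zeros lie near finitely many rays. We remove the restriction on the zeros and determine exactly which error terms are admissible in their theorem. For every inadmissible error term we construct a function with strictly positive indicator whose escaping set and Julia set have area zero. We also show that the exponent $\rho/2+\delta$ in Bergweiler's criterion for functions of finite order $\rho$ can be replaced by any positive number.

## 1. Introduction

Let $f$ be a transcendental entire function with maximum modulus $M(r)$, Julia set $J(f)$ and escaping set $I(f)$. The fast escaping set $A(f)\subset I(f)$ consists of those $z$ for which there is an $l$ with $|f^{n+l}(z)|\ge M^n(R)$ for all $n$, where $R$ is large and fixed. We write $|X|$ for area and put
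$$\nu(z)=\frac{zf'(z)}{f(z)},\qquad \operatorname{la}X=\int_X\frac{dx\,dy}{|z|^2},\qquad \operatorname{ann}(r)=\{r\le |z|<er\}.$$
A set $X$ has *full density at infinity* if $\operatorname{la}(\operatorname{ann}(r)\setminus X)\to0$. Such a set has infinite area. Let $e_1=e$ and $e_{n+1}=\exp e_n$.

Let $\rho(r)\to\rho\in(0,\infty)$ be a proximate order and $V(r)=r^{\rho(r)}$, so that $rV'(r)/V(r)\to\rho$. The function $f$ has *completely regular growth* with indicator $h$ if $\log|f(re^{i\theta})|=(h(\theta)+o(1))V(r)$ outside a $C_0$-set. This is a union of disks $D(a_k,s_k)$ with $\sum_{|a_k|\le r}s_k=o(r)$; see [L].

### Previous results

Extending work of McMullen [M] and Sixsmith [Si], Bergweiler and Chyzhykov proved the following for functions of completely regular growth [BC, Theorem 1.1]. Suppose that $h>0$ except possibly at $\theta_1,\dots,\theta_m$, and that
$$\log|f(re^{i\theta})|=h(\theta)V(r)+O(\varepsilon(r)V(r))\quad\text{if } |\theta-\theta_j|>\varepsilon(r)\text{ for all }j, \tag{1}$$
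where $1/\varepsilon$ is an iterated logarithm and angles are taken modulo $2\pi$. Then $I(f)\cap J(f)$ has positive area.

Condition (1) confines the zeros to neighbourhoods of finitely many rays. They also allow a factor of smaller growth [BC, Theorem 1.2], and they ask to what extent the restriction on the zeros can be omitted. Their results for other zero distributions [BC, Theorems 5.1, 5.2] assume an asymptotic formula for $\operatorname{Re}\nu$ outside a quantitatively small set.

Bergweiler [B, Theorem 1.1] later proved that if $f$ has finite order $\rho$ and, for some $\delta>0$,
$$\operatorname{la}\{|z|\ge1:\ |\nu(z)|<|z|^{\rho/2+\delta}\ \text{ or }\ |f(z)|<(1+\delta)|z|\}<\infty, \tag{2}$$
then $\operatorname{la}(\{|z|\ge1\}\setminus I(f))<\infty$.

For functions with a bounded set of singular values, Aspenberg and Bergweiler [AB] and Cui [C] found a sharp growth condition involving a series $\sum\varepsilon(e_n)$. Recently Bergweiler and Cui [BCu] constructed functions of every positive order for which $I(f)$ and $J(f)$ have area zero. The functions in [BCu] do not have completely regular growth.

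### New results

An *error function* is a nonincreasing function $\varepsilon:[e,\infty)\to(0,\infty)$ with $\varepsilon(r)\to0$ and $\varepsilon(r)\ge(\log r)^{-1/2}$ for large $r$. For an indicator $h$ put
$$\omega(t)=t+\operatorname{meas}\{\theta\in[0,2\pi]:h(\theta)\le t\}.$$

**Theorem A.** *Let $f$ have completely regular growth with indicator $h$. Suppose that there are an error function $\varepsilon$ and a measurable set $E$ with $\operatorname{la}(E\cap\operatorname{ann}(r))=O(\varepsilon(r))$ such that*
$$\log|f(re^{i\theta})|=h(\theta)V(r)+O(\varepsilon(r)V(r))\quad\text{for } re^{i\theta}\notin E. \tag{3}$$
*If $\sum_n\omega(\varepsilon(e_n))<\infty$, then $A(f)\cap J(f)$ has full density at infinity.*

Nothing is assumed about the zeros, the derivative, or the shape of $E$. We have $\omega(t)=O(t)$ if $h>0$. The same holds in the setting of (1), where $h$ is piecewise trigonometric [BC, §3]. In these cases the condition is simply
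$$\sum_n\varepsilon(e_n)<\infty. \tag{4}$$
So Theorem A contains [BC, Theorem 1.1]. It also contains [BC, Theorem 1.2]: by Jensen's formula and Chebyshev's inequality, the smaller factor there is absorbed into the error term and into $E$.

Condition (4) is necessary, even under the original hypothesis (1) and even for $h>0$.

**Theorem B.** *Let $\rho>0$ and let $\varepsilon$ be an error function with $\sum_n\varepsilon(e_n)=\infty$. There is an entire function $f$ of completely regular growth, with $V(r)=r^\rho$ and $\min h>0$, which satisfies (1) and for which almost every orbit converges to an attracting fixed point. In particular $|I(f)|=|J(f)|=0$.*

For example, let $\log^*r=\max\{n:e_n\le r\}$ and $p>0$. The theorem of Bergweiler and Chyzhykov holds with $\varepsilon(r)=(\log^*r)^{-p}$ if and only if $p>1$. We do not claim that Theorem A is sharp when $\omega(t)/t$ is unbounded.

Theorem A is deduced from a criterion that needs no regularity of growth.

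**Theorem C.** *Let $f$ be transcendental entire of finite order. Let $\delta>0$, and let $\beta$ be nondecreasing on $[1,\infty)$ with $\beta(r)\ge(1+\delta)r$. Suppose that*
$$\{|z|\ge1:\ |\nu(z)|<|z|^{\delta}\ \text{ or }\ |f(z)|<\beta(|z|)\}\subset W_1\cup W_2,$$
*where $\operatorname{la}W_1<\infty$ and $\operatorname{la}(W_2\cap\operatorname{ann}(r))\le\alpha(r)$ for large $r$. Here $\alpha$ is nonincreasing and $\sum_n\alpha(\beta^n(r_0))<\infty$ for some $r_0$.*

*Then $I(f)$ has full density at infinity. If $W_2=\emptyset$, then $\operatorname{la}(\{|z|\ge1\}\setminus I(f))<\infty$. If $\beta(r)\ge\exp r^\delta$, then $I(f)$ may be replaced by $A(f)$. If $f$ has no multiply connected Fatou component, these sets may be intersected with $J(f)$.*

In particular, $\rho/2+\delta$ can be replaced by $\delta$ in (2). For instance, $e^{z^3}+\cos z$ satisfies the new condition but not (2), since $|\nu(z)|\asymp|z|$ in a sector.

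The analytic input is a statement of Wiman–Valiron type that holds at most points where $\nu$ is large, whether or not they are near points of maximum modulus.

**Theorem D.** *Let $f$ be transcendental entire of finite order and let $\delta,p>0$. Outside a set of finite logarithmic area, every $z$ with $|z|\ge e$ and $|\nu(z)|\ge|z|^\delta$ satisfies $f(z)\ne0$ and*
$$|\nu(ze^\tau)-\nu(z)|\le\tfrac12|\nu(z)|\quad\text{for } |\tau|\le 2(\log|z|)^p/|\nu(z)|.$$

The pullback and density arguments below follow the pattern of [M], [St], [BC] and [C]. The counting of scales in Lemma 2 was suggested by [BGLS]. Zeros of high multiplicity that capture critical values, and the substitution $z\mapsto z^q$, also appear in [BCu].

Throughout, $c,C$ are positive constants that may change from line to line. For a disk or square $Q$, we write $kQ$ for its concentric dilate. Orbits are written $z_0=z,z_1,z_2,\dots$.

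## 2. Proof of Theorem D

Let $\Phi\not\equiv0$ be entire and $L=\Phi'/\Phi$. For a half-open square $Q$, let $a(Q)$ and $L_Q$ be the means of $|L|$ and $L$ over $Q$.

**Lemma 1.** *Let $Q$ have side $\ell$. With an absolute constant $C$:*

(i) *$\Phi$ has at most $C\ell\,a(3Q)$ zeros in $2Q$, counted with multiplicity.*

(ii) *$\int_X|L|\le C\,a(3Q)\,|Q|^{1/2}|X|^{1/2}$ for measurable $X\subset Q$.*

(iii) *If $Q$ is divided into squares $q$ of side $4^{-m}\ell$, then $\sum_q\int_q|L-L_q|\le C2^{-m}a(3Q)|Q|$.*

*Proof.* By scaling, let $\ell=1$. Put $u=\log|\Phi|$, so that $|\nabla u|=|L|$. Take a smooth cutoff $\varphi\ge0$ supported in $3Q$ and equal to $1$ on $2Q$. Then $\int\varphi\,\Delta u=-\int\nabla\varphi\cdot\nabla u$ gives (i).

Write $L(w)=\sum_\zeta(w-\zeta)^{-1}+L_0(w)$, summing over the zeros in $2Q$. The function $L_0$ is holomorphic in $2Q$, and $\int_{2Q}|L_0|\le Ca(3Q)$ by (i). Hence $|L_0|+|L_0'|\le Ca(3Q)$ on $Q$.

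It remains to treat a single kernel $(w-\zeta)^{-1}$. The integral of its modulus over $X$ is at most $C|X|^{1/2}$, which gives (ii). For (iii), put $s=4^{-m}$. The squares within distance $2s$ of $\zeta$ contribute $O(s)$. The others contribute $O(s\int_{s<|w|<5}|w|^{-2})=O(s^{1/2})$. ∎

The next lemma says that a pointwise upper bound for $|L|$ usually comes from a bound in the mean on a fairly large square.

**Lemma 2.** *For every $\delta>0$ there are $c,N_0>0$ with the following property. Let $Q_0$ be a unit square, $N\ge N_0$, $a(3Q_0)\le N$ and $t\ge1$. Then, apart from a set of area at most $\exp(-c\sqrt{\log N})$, the set $S=\{w\in Q_0:|L(w)|\le t\}$ is covered by disjoint squares $Q\subset Q_0$ of side at least $N^{-\delta}$ with $a(3Q)\le4t$.*

*Proof.* Divide $Q_0$ repeatedly into $16$ equal squares; only squares of this grid are used. Let $Q_k(w)$ be the square of side $4^{-k}$ containing $w$, and put $A_k(w)=a(3Q_k(w))$. Let $n=\lfloor\delta\log N/\log4\rfloor$. It suffices to estimate the area of
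$$S^*=\{w\in S:\ A_k(w)>4t\text{ for }0\le k\le n\}.$$

*Many scales are balanced.* Always $A_{k+1}\le16A_k$. If $w\in S^*$ and $A_{k+1}<A_k/B$ for $b$ indices $k<n$, then $1\le A_n\le N16^nB^{-b}$. So we can fix $B=B(\delta)$ such that $b\le n/16$.

Call $k$ *central* for $w$ if $Q_{k+1}(w)$ is one of the four middle children of $Q_k(w)$. Then $3Q_{k+1}\subset Q_k$, so $a(Q_k)\ge\frac9{16}A_{k+1}$. These events are independent and have probability $1/4$. By Hoeffding's inequality, outside a set of area $e^{-n/32}$ there are at least $n/8$ central indices $k<n$.

Hence, outside that set, each $w\in S^*$ lies in at least $n/16$ squares $Q$ that are *balanced*, meaning
$$a(Q)\ge2t,\qquad a(3Q)\le2B\,a(Q).$$

*Balanced squares contain many thin squares.* Put $m=\lceil\sqrt n\,\rceil$ and $\gamma=2^{-m/2}$. Call a square $q$ *thin* if $|S\cap q|\le\gamma|q|$. Considering maximal thin squares, we see that the union of all thin squares meets $S$ in area at most $\gamma$.

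Let $Q$ be balanced, $a=a(Q)$ and $X=\{w\in Q:|L|\ge3a/4\}$. Then $\int_X|L|\ge a|Q|/4$. Lemma 1(ii) gives $|X|\ge2c_0|Q|$ with $c_0=c_0(\delta)>0$.

Consider the descendants $q$ of $Q$ that are $m$ generations below it. By Lemma 1(iii) and Chebyshev's inequality, after discarding descendants of total area at most $C\gamma|Q|$, we have $|L-L_q|<a/8$ on a subset of $q$ of area at least $(1-\gamma)|q|$. Since $|L|\le a/2$ on $S$, this subset cannot meet both $S$ and $X$. Thus either $q$ is thin or $|X\cap q|\le\gamma|q|$. So for large $N$ the thin descendants have total area at least $|X|-C\gamma|Q|\ge c_0|Q|$.

*Iteration.* Let $\mathcal F_0$ be the family of maximal balanced squares. Let $\mathcal F_{j+1}$ consist of the maximal ones among the balanced squares contained in a non-thin $m$-th generation descendant of a member of $\mathcal F_j$. The total area of $\mathcal F_j$ is at most $(1-c_0)^j$.

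By induction, a point that lies in no thin square and in more than $jm$ balanced squares lies in a member of $\mathcal F_j$. Taking $j=\lfloor\sqrt n/20\rfloor$ gives, for large $N$,
$$|S^*|\le e^{-n/32}+2^{-m/2}+(1-c_0)^j\le\exp(-c\sqrt{\log N}).\qquad∎$$

**Lemma 3.** *Let $\delta,p>0$, let $Q_0$ be a unit square, and let $a(3Q_0)\le N$ with $N\ge N_0(\delta,p)$. Outside a set of area $C(\log N)^{-3}$, every $w\in Q_0$ with $|L(w)|\ge N^\delta$ satisfies*
$$|L(w+\tau)-L(w)|\le\tfrac12|L(w)|\quad\text{for }|\tau|\le2(\log N)^p/|L(w)|.$$

*Proof.* Discard the set where $|L|>N^2$, which has area at most $9/N$. Let $d(w)$ be the minimum of $1$ and the distance from $w$ to the zeros of $\Phi$. Put $\Lambda=(\log N)^{p+4}$. Split the set $\{w\in Q_0:N^\delta\le|L|\le N^2\}$ into $Z_1$, where $d|L|\le\Lambda$, and its complement $Z_2$.

We first show that $Z_1$ is negligible. Let $t\in[N^\delta,2N^2]$ be a power of $2$. Points of $Z_1$ with $t/2<|L|\le t$ lie within $2\Lambda/t$ of a zero. Apply Lemma 2 with $\delta/2$, and let $Q$ be one of the resulting squares, of side $\ell$. Since $2\Lambda/t<\ell/2$, Lemma 1(i) shows that such points occupy in $Q$ an area at most
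$$C\ell t(\Lambda/t)^2\le C\Lambda^2N^{-\delta/2}|Q|.$$
Summing over $Q$ and over the $O(\log N)$ values of $t$ gives
$$|Z_1|\le C\log N\,\big(\Lambda^2N^{-\delta/2}+e^{-c\sqrt{\log N}}\big)\le(\log N)^{-3}.$$

By Vitali's covering lemma, $Z_2$ is covered by disks $D_j=D(w_j,d_j/8)$ with $w_j\in Z_2$, $d_j=d(w_j)\ge N^{-2}$ and $\sum|D_j|\le C$. The function $L$ is holomorphic in $8D_j\subset3Q_0$, so $|L|\le CN^5$ in $4D_j$. Also $|L(w_j)|\ge1$. By the Jensen and Poisson–Jensen formulas, $L$ has $O(\log N)$ zeros $\zeta_i$ in $3D_j$, and
$$\left|\frac{L'(w)}{L(w)}\right|\le\frac{C\log N}{d_j}+\sum_i\frac2{|w-\zeta_i|}\quad\text{in }2D_j.$$

Discard the disks $D(\zeta_i,2d_j(\log N)^{-2})$, whose total area is $O((\log N)^{-3}|D_j|)$. If $w\in Z_2\cap D_j$ remains, then $|L'/L|\le C(\log N)^3/d_j$ in $D(w,d_j(\log N)^{-2})$. Moreover
$$2(\log N)^p/|L(w)|\le3d_j(\log N)^{-4}.$$
Integration gives $L(w+\tau)/L(w)=1+O(1/\log N)$ in the required range. ∎

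To prove Theorem D, let $\rho$ be the order of $f$ and take $\Phi(w)=f(e^w)$, so that $L(w)=\nu(e^w)$. The Poisson–Jensen formula gives $\int_{|z|\le r}|f'/f|\le Cr\log M(4r)$ for large $r$. Hence, for large $k$, the squares $Q_0=[k,k+1)\times[j,j+1)$ with $0\le j\le6$ satisfy $a(3Q_0)\le N:=e^{(\rho+2)k}$.

Apply Lemma 3 with $\delta/(\rho+2)$ in place of $\delta$. The exceptional points in $\operatorname{ann}(e^k)$ have logarithmic area $O(k^{-3})$, which is summable. ∎

## 3. Proof of Theorem C

### Pullbacks

Let $\lambda\ge100$. Call $z\ne0$ *$\lambda$-regular* if $f(z)\neq0$, $|\nu(z)|\ge\lambda$, and
$$|\nu(ze^\tau)-\nu(z)|\le\tfrac12|\nu(z)|\quad\text{for }|\tau|\le2\lambda/|\nu(z)|.$$
This property persists when $\lambda$ is decreased.

On that disk, the map $\tau\mapsto\int_0^\tau\nu(ze^s)\,ds$ expands distances by a factor at least $|\nu(z)|/2$. It therefore has a univalent inverse $\chi_z:D(0,\lambda)\to D(0,2)$ with
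$$\chi_z(0)=0,\qquad|\chi_z'|\le2/|\nu(z)|\le1/50,\qquad f(ze^{\chi_z(\zeta)})=f(z)e^\zeta.$$

Suppose that $z_0,\dots,z_{n-1}$ are $100$-regular and that $z_{n-1}$ is $\lambda$-regular. Then $\chi=\chi_{z_0}\circ\dots\circ\chi_{z_{n-1}}$ is univalent in $D(0,\lambda)$, and
$$f^n(ze^{\chi(\zeta)})=z_ne^\zeta,\qquad|\chi(\zeta)|\le2\cdot50^{1-n}. \tag{5}$$
For $j<n$ we have
$$f^j(ze^{\chi(\zeta)})=z_je^{\tau_j}\quad\text{with }|\tau_j|\le2\lambda/|\nu(z_j)|. \tag{6}$$
Put $\varrho=\lambda|\chi'(0)|\le2$. By Koebe's theorems,
$$D(0,\varrho/8)\subset\chi(D(0,\lambda/2))\subset D(0,2\varrho), \tag{7}$$
and $\chi$ changes relative areas within $D(0,\lambda/2)$ by at most an absolute factor.

### The area estimate

By Theorem D, we may enlarge $W_1$, keeping $\operatorname{la}W_1<\infty$, so that every $z\notin W:=W_1\cup W_2$ with $|z|\ge1$ satisfies $(\log|z|)^3\ge100$ and is $(\log|z|)^3$-regular. Let $Y$ be the set of $z$ with $|z|\ge1$ whose orbit avoids $W$. For $z\in Y$ we have $|z_n|\ge\beta^n(|z|)$, so $Y\subset I(f)$.

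Fix a large $r$ and $n\ge1$. Let $Z_n$ be the set of $z\in\operatorname{ann}(r)$ whose orbit first meets $W$ at time $n$. For $z\in Z_n$ the pullback exists with
$$\lambda=\big(\log((1+\delta)^{n-1}r)\big)^3\ge c(n+\log r)^3,$$
and $z_n\in S:=W\cap\{|w|\ge\beta^n(r)\}$.

The map $\zeta\mapsto z_ne^\zeta$ is at most $\lambda$-to-one on $D(0,\lambda/2)$, and locally it carries area to logarithmic area. The part of its image in $\{|w|\ge\beta^n(r)\}$ is covered by at most $\lambda+1$ annuli $\operatorname{ann}(s)$ with $s\ge\beta^n(r)$. Hence the relative area of $\{\zeta:z_ne^\zeta\in S\}$ in $D(0,\lambda/2)$ is at most
$$C\big(\lambda^{-1}+\alpha(\beta^n(r))\big).$$

By (5) and (7), the same bound, with a larger $C$, holds for the relative area of $\exp^{-1}(Z_n)$ in $D(\log z,\varrho/8)$. Use principal logarithms and apply Vitali's lemma to the disks $D(\log z,\varrho/40)$, $z\in Z_n$. They lie in a rectangle of bounded size, so
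$$\operatorname{la}Z_n\le C\big((n+\log r)^{-3}+\alpha(\beta^n(r))\big).$$
Summing over $n$ and adding the points of $W$ itself, we obtain
$$\operatorname{la}(\operatorname{ann}(r)\setminus Y)\le\operatorname{la}(W_1\cap\operatorname{ann}(r))+\frac C{(\log r)^2}+C\sum_{n\ge0}\alpha(\beta^n(r)).$$
For $r\ge\beta^k(r_0)$ the last sum is bounded by the $k$-th tail of the given series. So the right side tends to $0$. If $W_2=\emptyset$, take $\alpha=0$ and sum over $r=e^k$.

### Fast escape and the Julia set

Suppose that $\beta(r)\ge\exp r^\delta$. Choose $\mu\ge\max(1,\delta)$ with $M(r)\le\exp r^\mu$ for large $r$, and put $\gamma=\delta/(2\mu)\le1/2$. Then $\beta(r)^\gamma\ge\exp((r^\gamma)^\mu)$ for large $r$. By induction, for large $r$ and all $n\ge0$,
$$\beta^n(r)^\gamma\ge\max\{M^n(r^\gamma),\,e_{n+1}\}. \tag{8}$$
Thus $Y\subset A(f)$.

Finally, suppose that some $z\in Y$ is in the Fatou set. By (5), for large $n$ the circle $|w|=|z_n|$ is also in the Fatou set. These circles eventually surround a point of $J(f)$, so $f$ has a multiply connected Fatou component. ∎

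## 4. Proof of Theorem A

We must obtain a lower bound for $|\nu|$ from (3), losing only logarithmic area $O(\omega(\varepsilon))$.

We use these standard facts about indicators [L, Ch. I]: $h$ is Lipschitz; $h''+\rho^2h\ge0$ as a distribution; and $h\le0$ between two zeros at distance less than $\pi/\rho$. The hypothesis forces $\omega(t)\to0$ as $t\to0$. Hence $h\ge0$, and $h$ has finitely many zeros in a period. Fix a period interval $\Pi$, starting at a zero of $h$ if there is one.

**Lemma 4.** *For small $t$ we have $\omega(2t)\le5\omega(t)$. Moreover, up to finitely many points, $\{y\in\Pi:h(y)>t\}$ is a finite union of disjoint open intervals $\Theta$, carrying numbers $0<g_\Theta\le C$, such that:*

(i) *$h+|h'|\le Cg_\Theta$ a.e. on $\Theta$;*

(ii) *one of the functions $h,\ h',\ -h'$ is at least $cg_\Theta$ a.e. on $\Theta$;*

(iii) *$\sum_\Theta t/g_\Theta\le C\omega(t)$.*

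*The constants do not depend on $t$.*

*Proof.* Consider one side of a zero, say $(0,y_1)$ with $h(0)=0$. Take $y_1\le1/(2\rho)$ and less than half the distance between any two zeros. The function
$$K(y)=h'(y)\cos\rho y+\rho h(y)\sin\rho y=\cos^2(\rho y)\,\big(h(y)/\cos\rho y\big)'$$
is bounded and nondecreasing, since $K'=(h''+\rho^2h)\cos\rho y$. Integration gives $0<h(y)\le2yK(y)$, and consequently $K/2\le h'\le2K$.

Define $y(t)$ by $h(y(t))=t$. Then $y(t)\le\omega(t)$, and $K\ge t/(2y(t))$ on $(y(t),y_1)$. It follows that $y(2t)\le5y(t)$, which gives the first assertion.

Cut $(y(t),y_1)$ into the intervals on which $2^i\le K<2^{i+1}$, and put $g_\Theta=2^i$. For these intervals $\sum t/g_\Theta\le8y(t)$. Do this on both sides of every zero. On the boundedly many remaining intervals $h\ge c$, and we put $g_\Theta=1$. ∎

For subharmonic $u$, let $\mu_u=\Delta u/2\pi$ be its Riesz measure.

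**Lemma 5.** *For every $A\ge1$ there are $\gamma\in(0,1)$ and $C_0$ with the following property. Let $u\le A$ be subharmonic in $D(0,8)$. Let $H$ be $A$-Lipschitz there, with $H(0)=0$ and $\partial_\xi H\ge1/A$ a.e. for some direction $\xi\in\{\pm1,\pm i\}$. If $|u-H|\le\gamma$ outside a set of area at most $\gamma$, then*
$$\int_{D(0,4)}|\nabla u|\le C_0,\qquad\big|\{w\in D(0,1):|\nabla u(w)|<\gamma\}\big|\le C_0\,\mu_u(D(0,2)).$$

*Proof.* Otherwise there are counterexamples $u_n,H_n$ for $\gamma=1/n$ and $C_0=n$. Pass to a subsequence with $\xi$ fixed and $H_n\to H$ uniformly. Then $u_n\to H$ in measure.

A sequence of subharmonic functions bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [H, Theorem 4.1.9]. So we may assume $u_n\to H$ in $L^1_{\rm loc}$. The measures $\mu_{u_n}$ are then locally bounded, and the Riesz decomposition bounds $\int_{D(0,4)}|\nabla u_n|$. Hence it is the second inequality that fails for large $n$, and so $\mu_{u_n}(D(0,2))\le\pi/n$.

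In $D(0,2)$ write $u_n=p_n+v_n$, where $p_n$ is the logarithmic potential of $\mu_{u_n}|_{D(0,2)}$ and $v_n$ is harmonic. Then $p_n\to0$ in $L^1_{\rm loc}$. Thus $H$ is harmonic in $D(0,2)$, and $\nabla v_n\to\nabla H$ uniformly in $D(0,1)$. For large $n$, the inequality $|\nabla u_n|<1/n$ therefore forces $|\nabla p_n|\ge1/(2A)$ there. The set in question has area at most
$$2A\int_{D(0,1)}|\nabla p_n|\le CA\,\mu_{u_n}(D(0,2)),$$
a contradiction. ∎

Fix a large $r$ and put, for $w=x+iy$,
$$u(w)=\frac{\log|f(re^w)|}{V(r)},\qquad H(w)=v(x)h(y),\qquad v(x)=\frac{V(re^x)}{V(r)}.$$
Let $R=(1,2)\times\Pi$, and let $R^*$ be its $1$-neighbourhood. On $R^*$ we have $u\le C$, $1\le v\le C$ and $c\le v'\le C$. In particular $H$ is $C$-Lipschitz.

By (3), for $t=C_1\varepsilon(r)$ with a suitable constant $C_1$, we have $|u-H|\le t$ on $R^*\setminus E'$, where $E'\subset R^*$ and $|E'|\le t$.

Apply Lemma 4 at level $2t$. Let $\gamma\in(0,1)$ be chosen below, and put
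$$\kappa=\frac{\gamma t}{64\pi\,\omega(2t)},\qquad E^*=\{z:|E'\cap D(z,\varrho)|>\kappa\pi\varrho^2\text{ for some }\varrho>0\}.$$
The Hardy–Littlewood maximal inequality gives $|E^*|\le C\omega(2t)/\gamma$.

Fix one of the intervals $\Theta$ and write
$$g=g_\Theta,\quad s=\frac t{\gamma g},\quad R_\Theta=(1,2)\times\Theta,\quad G=\{z\notin E^*:D(z,16s)\subset R_\Theta\}.$$
Note that $\kappa\le\gamma/(64\pi)$, and that $\kappa\le Cg$ by Lemma 4(iii).

**Step 1: local estimates.** For $z\in G$ let $m(\varrho)=\sup_{D(z,\varrho)}(u-H(z))^+$. For $\varrho\le1/2$, the sub-mean value inequality on disks of radius $\varrho$ gives
$$m(\varrho)\le t+\sup_{D(z,2\varrho)}|H-H(z)|+4\kappa\,m(2\varrho). \tag{9}$$
Since $t\le gs\le Cs$, for $s\le\varrho\le1/2$ this implies
$$\frac{m(\varrho)}\varrho\le C+\frac12\,\frac{m(2\varrho)}{2\varrho}.$$
As $m(1)\le C$, we get $m(\varrho)\le C\varrho$ for $s\le\varrho\le1$.

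Now use (9) with $\varrho=8s$. Since $H$ is $Cg$-Lipschitz on $R_\Theta$ and $\kappa\le Cg$, we obtain $m(8s)\le Cgs$. These constants do not depend on $\gamma$.

Consequently the functions
$$\frac{u(z+s\,\cdot)-H(z)}{gs},\qquad\frac{H(z+s\,\cdot)-H(z)}{gs}$$
satisfy the hypotheses of Lemma 5 with an $A$ independent of $\gamma,r,\Theta,z$. Indeed, they differ by at most $\gamma$ outside a set of area $64\pi\kappa\le\gamma$, and Lemma 4(ii) provides the direction $\xi$. Fix $\gamma$ as in Lemma 5. For $z\in G$ we obtain
$$\int_{D(z,4s)}|\nabla u|\le Cgs^2, \tag{10}$$
$$\big|\{w\in D(z,s):|\nabla u|<\gamma g\}\big|\le C\frac sg\,\mu_u(D(z,2s)). \tag{11}$$

**Step 2: the Riesz mass near $G$.** Assume $G\ne\emptyset$ and let
$$\varphi=\min\{1,(3-\operatorname{dist}(\cdot,G)/s)^+\}.$$
Then $|\nabla\varphi|\le1/s$, and $\nabla\varphi=0$ a.e. outside $\Sigma=\{2s<\operatorname{dist}(\cdot,G)<3s\}$.

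Take a maximal $s$-separated set $\{w_j\}$ in $\Sigma$. The disks $D(w_j,s/2)$ are disjoint and lie in $R_\Theta\setminus G$, so there are at most $C|R_\Theta\setminus G|/s^2$ of them. The disks $D(w_j,s)$ cover $\Sigma$, and each lies in some $D(z,4s)$ with $z\in G$. By (10),
$$2\pi\int\varphi\,d\mu_u=-\int\nabla\varphi\cdot\nabla u\le C\frac gs\,|R_\Theta\setminus G|.$$

Now sum (11) over a maximal $s$-separated subset of $G$. The disks $D(z,2s)$ have bounded overlap, and $\varphi=1$ on them. Adding the points outside $G$, we get
$$\big|\{w\in R_\Theta:|\nabla u|<\gamma g\}\big|\le C|R_\Theta\setminus G|\le C\big(t/g_\Theta+|E^*\cap R_\Theta|\big).$$
This also holds if $G=\emptyset$.

**Step 3: conclusion.** Sum over $\Theta$ using Lemma 4(iii), which also shows that $g_\Theta\ge ct$. Discard in addition $E'$ and the set where $h(y)\le2t$. Outside a subset of $R$ of area at most $C\omega(2t)\le C\omega(\varepsilon(r))$, we then have
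$$|\nabla u|\ge ct,\qquad u\ge H-t\ge t.$$

We have $|\nu(re^w)|=V(r)|\nabla u(w)|$ and $tV(r)=r^{\rho-o(1)}$. So, with $\delta=\rho/2$,
$$\operatorname{la}\{z\in\operatorname{ann}(er):|\nu(z)|<|z|^\delta\text{ or }|f(z)|<\exp|z|^\delta\}\le C\omega(\varepsilon(r)).$$

Take $\beta(r)=\max\{(1+\delta)r,\exp r^\delta\}$ and $\alpha(r)=C\omega(\varepsilon(r/e))$. By (8), $\beta^n(r_0)/e\ge e_{n+1}$ for large $r_0$. Hence $\sum\alpha(\beta^n(r_0))<\infty$.

Zheng [Z, Corollary 5] proved that $f$ has no multiply connected Fatou component if $\log M(2r)\ge d\log M(r)$ for some $d>1$ and all large $r$. This applies here because $\log M(r)\sim V(r)\max h$. Theorem C completes the proof. ∎

## 5. Proof of Theorem B

We construct a function that is almost constant on a chain of disks of relative size about $\varepsilon$. The constant values are very large, as $h>0$ requires, but they are zeros of the function of high multiplicity. The disks therefore lie in an attracting basin.

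Choose an odd $q\ge3$ with $\sigma=\rho/q<1/2$. We may assume that $\varepsilon(r)\ge(\log r)^{-1/2}$ for all $r\ge e$. Put
$$\eta(r)=\inf_{p\ge1}p^2\varepsilon(r^p).$$
Then $\eta$ is nonincreasing, $(\log r)^{-1/2}\le\eta(r)\le\varepsilon(r)$, and $\eta(r)(\log r)^2$ is nondecreasing. In particular $\eta(2r)\sim\eta(r)$, and
$$\eta(t)\le\eta(r)(1+\log(r/t))^2\quad\text{for }e\le t\le r. \tag{12}$$
Treating $p\le\log r$ and $p\ge\log r$ separately gives $\eta(r)\ge\min\{1,\varepsilon(e^r)\}$. Hence $\sum\eta(e_n)=\infty$.

### 5.1 A product

Define
$$t_1^\sigma=2,\qquad m_k=2\lceil\eta(t_k)t_k^\sigma\rceil,\qquad t_{k+1}^\sigma=t_k^\sigma+m_k.$$
Let $I_k=[t_k,t_{k+1}]$ have length $\ell_k$, and let $r_k$ be its barycentre for the measure $d(t^\sigma)$. As $k\to\infty$,
$$m_{k+1}\sim m_k\sim2\eta(r_k)r_k^\sigma,\qquad\ell_{k+1}\sim\ell_k\sim\tfrac2\sigma\eta(r_k)r_k,\qquad r_k-t_k\sim\tfrac12\ell_k.$$
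Put
$$g(z)=z^2\prod_{k\ge1}\Big(1-\frac z{r_k}\Big)^{m_k},\qquad P(z)=\int_0^\infty\log\Big(1-\frac zt\Big)d(t^\sigma)=\frac{\pi(-z)^\sigma}{\sin\pi\sigma}.$$
Note that $g\ge0$ on $\mathbb R$. Let $d(z)=\operatorname{dist}(z,[0,\infty))$ and $\Lambda_k=\pi\cot(\pi\sigma)\,r_k^\sigma$.

**Lemma 6.** *For large $r=|z|$ with $d(z)\ge\eta(r)r$,*
$$\log|g(z)|=\operatorname{Re}P(z)+O(\eta(r)r^\sigma), \tag{13}$$
$$zg'(z)/g(z)=\sigma P(z)+O\big(r^\sigma(\eta(r)r/d(z))^2\big). \tag{14}$$
*For large $k$ and $0<|z-r_k|\le3\ell_k/4$,*
$$\log|g(z)|=\Lambda_k+m_k\log(|z-r_k|/\ell_k)+O(m_k). \tag{15}$$

*Proof.* By the choice of $r_j$,
$$m_j\phi(r_j)-\int_{I_j}\phi\,d(t^\sigma)=O\big(m_j\ell_j^2\max_{I_j}|\phi''|\big).$$
Apply this to $\phi(t)=\log|1-z/t|$ and to $\phi(t)=z/(z-t)$. Their second derivatives are bounded by $2r(r+t)t^{-2}|t-z|^{-2}$ and $2r|t-z|^{-3}$.

Let $c\eta(r)r\le d\le r$. On an interval $I_j$ at distance at least $d$ from $z$, the quantities $t$, $\eta(t)$ and $|t-z|$ vary by bounded factors. These intervals therefore contribute total errors at most
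$$C\int\eta(t)^2\frac{r(r+t)}{|t-z|^2}\,t^{\sigma-1}dt\le C\frac{\eta(r)^2r^{\sigma+1}}d,\qquad C\int\eta(t)^2\frac{r\,t^{\sigma+1}}{|t-z|^3}\,dt\le C\frac{\eta(r)^2r^{\sigma+2}}{d^2}.$$
The integrals are over $t\ge t_1$, $|t-z|\ge d$. They are estimated by splitting at $r/2$ and $2r$ and using (12). The factor $z^2$ accounts for $[0,t_1]$ up to $O(1)$. Taking $d=d(z)$ proves (13) and (14).

For (15), take $d=\ell_k/2$. The intervals other than $I_{k-1},I_k,I_{k+1}$ contribute $O(m_k)$. On these three intervals write
$$\log|1-z/t|=\log(|z-t|/\ell_k)+\log(\ell_k/r_k)+O(1).$$
The constant $\log(\ell_k/r_k)$ cancels between sum and integral. The first term has integral $O(m_k)$ and sum $m_k\log(|z-r_k|/\ell_k)+O(m_k)$. Finally, $\operatorname{Re}P(z)=\Lambda_k+O(m_k)$. ∎

The error in (15) is harmonic in $D(r_k,3\ell_k/4)$. Hence $g'/g=m_k/(z-r_k)+O(m_k/\ell_k)$ in $D(r_k,\ell_k/2)$. Fix $a\in(0,\sigma/4)$ so small that, for large $k$,
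$$|g'/g|\ge m_k/\ell_k\ge1/r_k\quad\text{in }D_k:=D(r_k,a\ell_k). \tag{16}$$
Points of large modulus with $d(z)\ge\eta(|z|)|z|$ lie in no $D_k$.

By (15) there are constants $C_2$ and $a'\in(0,a)$ such that, with $\Gamma_k=\exp(\Lambda_k-C_2m_k)$ and $k$ large,
$$|g|\ge e^{m_k}\Gamma_k\quad\text{for }a\ell_k/2\le|z-r_k|\le3\ell_k/4, \tag{17}$$
$$|g|\le e^{-m_k}\Gamma_k\quad\text{in }D_k':=D(r_k,a'\ell_k). \tag{18}$$
We have $\log\Gamma_k\sim\Lambda_k$. Also $\Gamma_{k+2}/\Gamma_k\to\infty$, since $\Lambda_{k+2}-\Lambda_k\ge cm_k$ and $m_{k+2}-m_k=o(m_k)$.

### 5.2 Changing the critical values

Let $\mathcal K$ be the set of odd $k\ge k_0$, and let $0<b_k\le\Gamma_k$ for $k\in\mathcal K$. Let $S_k$ be the principal part of $1/g$ at $r_k$, and put
$$G=g\cdot\Big(1-\sum_{k\in\mathcal K}b_kS_k\Big).$$

**Lemma 7.** *If $k_0$ is large, then $G$ is entire and the following holds for every choice of the $b_k$. Given $z$, put $b=b_k$ if $z\in D_k$ with $k\in\mathcal K$, and $b=0$ otherwise. On $\overline D(z,1)$ we have*
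$$G=ge^\phi-b,\qquad|\phi|\le\tfrac12,\qquad|\phi'|,|\phi''|\le(1+|z|)^{-2}, \tag{19}$$
*where $\phi$ is holomorphic, and real at real points. All critical points of $G$ are real. For $k\in\mathcal K$, the only critical point in $D_k$ is $r_k$.*

*Proof.* Let $\gamma_k$ be the circle about $r_k$ of radius $2a\ell_k$ if $z\in D_k$, and of radius $a\ell_k/2$ otherwise. For large $k_0$, all these circles have distance at least $2$ from $z$. Put
$$\psi(w)=\sum_{k\in\mathcal K}\frac{b_k}{2\pi i}\int_{\gamma_k}\frac{d\zeta}{g(\zeta)(\zeta-w)}.$$
The $k$-th term equals $-b_kS_k(w)$ outside $\gamma_k$ and $b_k/g(w)-b_kS_k(w)$ inside.

For $w\in\overline D(z,1)$ and $\zeta\in\gamma_k$ we have $|\zeta-w|\ge\max\{1,(1+|z|)/(2r_k)\}$. By (17), the quantities $|\psi|$, $(1+|z|)^2|\psi'|$ and $(1+|z|)^2|\psi''|$ are at most $C\sum_{k\ge k_0}r_k^3e^{-m_k}$. This tends to $0$ as $k_0\to\infty$. So the series defines an entire function $G$, with $G=g(1+\psi)-b$. Then (19) holds with $\phi=\log(1+\psi)$.

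Let $z=x+iy$ with $y\ne0$. All zeros of $g$ are real and one is a double zero at $0$, so $|\operatorname{Im}(g'/g)(z)|\ge2|y|/|z|^2$. On the other hand,
$$|\operatorname{Im}\phi'(z)|\le|y|(1+|z|)^{-2}.$$
This is immediate if $|y|\ge1$, and follows by integrating $\phi''$ from $x$ to $z$ if $|y|<1$. Hence $G'=ge^\phi(g'/g+\phi')$ does not vanish at $z$. The last assertion follows from (16) and (19). ∎

For $\kappa>0$ put
$$F=(-\kappa G)^q,\qquad f(z)=-\kappa G(z^q).$$
Then $f^n(z)^q=F^n(z^q)$.

Let $\theta_j=2\pi j/q$. If $z=re^{i\theta}$ is large and $|\theta-\theta_j|>\varepsilon(r)$ for all $j$, then $d(z^q)\ge\varepsilon(r)r^q\ge\eta(r^q)r^q$. So (13) and (19) give (1), where $h$ has period $2\pi/q$ and
$$h(\theta)=\frac{\pi\cos(\sigma(q\theta-\pi))}{\sin\pi\sigma}\ge\pi\cot\pi\sigma>0\qquad(0\le\theta\le2\pi/q).$$

On the circles $|z|=t_k$ we have $|G|\le2g(-t_k)$, so $f$ has order $\rho$ and finite type. The set of rays of completely regular growth of such a function is closed [L, Ch. III, §1]. Thus $f$ has completely regular growth. It remains to choose the parameters so that $0$ attracts almost every $F$-orbit.

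### 5.3 Choice of parameters

For constants $K\ge4$ and $R$ put
$$\Omega=\{|z|\ge R:\ d(z)\ge K\eta(|z|)|z|\},\qquad T=\{|z|\ge R\}\setminus\Omega.$$
From now on $\nu=zF'/F$, and orbits are $F$-orbits.

By (14) and (19), we can fix $K$ so that $|\nu-q\sigma P|\le|q\sigma P|/10$ at all points of large modulus with $d(z)\ge\frac K2\eta(|z|)|z|$. Note that $|z|^{-\sigma}=o(\eta(|z|))$. Hence, for a sufficiently large $K'$ and then a sufficiently large $R$, the following statements hold. The choices do not depend on $\kappa$, $k_0$ or the $b_k$.

**(P1)** Every $z\in\Omega$ is $100$-regular for $F$. If $|\tau|\le200/|\nu(z)|$, then $w=ze^\tau$ satisfies $d(w)\ge\eta(|w|)|w|$.

**(P2)** For $w\in T$, the disk $\Delta(w)=D(w,K'\eta(|w|)|w|)$ contains $D_j$ for some odd $j$. Its radius is at most $|w|/100$ and is comparable to $\ell_j$. Also $2\Delta(w)\subset\{\operatorname{Re}z>1\}$.

Next fix $\kappa$ so small that $|2\kappa g(z)|^q\le|z|/2$ for $|z|\le R$. For large $k_0$, the basin $\mathcal B$ of the attracting fixed point $0$ of $F$ then contains $\overline D(0,R)$.

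Finally take $k_0$ large. Since $r_{j+2}/r_j\to1$, for each $k\in\mathcal K$ we can choose $b_k\in[\Gamma_k/2,\Gamma_k]$ such that
$$w_k:=F(r_k)=(\kappa b_k)^q=r_{j(k)}\quad\text{with }j(k)\text{ even}.$$
Then $F(w_k)=0$ and $w_{k+2}\ge10w_k$. By (17) and (19),
$$|F|>2w_k\quad\text{on }\partial D_k. \tag{20}$$

We claim that, for large $k_0$,
$$D_k'\subset\mathcal B\quad\text{for all }k\in\mathcal K. \tag{21}$$
Let $j=j(k)$. Since $\log r_j\asymp r_k^\sigma$, we have $\eta(r_j)\ge cr_k^{-\sigma/2}$, while $m_k\ge r_k^{3\sigma/4}$. For $z\in D_k'$, (18) and (19) give $F(z)=r_j(1+O(e^{-m_k}))$. Therefore $|F(z)-r_j|\le e^{-m_k/2}\ell_j$, and (15) gives
$$\log|g(F(z))|\le\Lambda_j-m_jm_k/3.$$
This tends to $-\infty$, because $m_jm_k/\Lambda_j\asymp\eta(r_j)m_k\to\infty$. As $j\notin\mathcal K$, (19) gives $|F^2(z)|\le R$. This proves (21).

Each of the finitely many $r_j$ with $j<k_0$ is a zero of $F$, so it has a neighbourhood in $\mathcal B$. Together with (21) and (P2), this gives a constant $c>0$ such that
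$$|\mathcal B\cap\Delta|\ge c|\Delta|\quad\text{if }\Delta=D_k,\ k\in\mathcal K,\quad\text{or}\quad\Delta=\Delta(w),\ w\in T. \tag{22}$$

### 5.4 Singular values and expansion

Let $\mathcal P=(-\infty,0]\cup\{w_k:k\in\mathcal K\}$ and $U=\mathbb C\setminus\mathcal P$. Since $q$ is odd, (19) shows that $F\le0$ on $\mathbb R\setminus\bigcup_{k\in\mathcal K}D_k$. By Lemma 7, all critical values of $F$ lie in $\mathcal P$, and $r_k$ is the only critical point with value $w_k$. Moreover $F(\mathcal P)\subset(-\infty,0]$.

On $|z|=t_k$ we have $|G|\ge g(t_k)/2\to\infty$. So $F$ has no finite asymptotic value, and components of preimages of bounded sets are bounded.

It follows that $U'=F^{-1}(U)\subset U$ and that $F:U'\to U$ is a covering. Every inverse branch of every iterate extends to any simply connected subdomain of $U$. Note that $2D_k\subset U$ for $k\in\mathcal K$.

Let $\|DF\|$ be the derivative in the hyperbolic metric of $U$. On $U'$ it is the ratio of the hyperbolic densities of $U'$ and $U$, so $\|DF\|\ge1$. We claim that
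$$\|DF(w)\|\ge1+c\quad\text{for }w\in T\cap U'. \tag{23}$$
It suffices to find a point of $U\setminus U'$ at bounded hyperbolic distance from $w$. One then lifts to the unit disk and compares with the metric of a punctured disk.

If $2\Delta(w)\subset U$, use a point $r_j\in\Delta(w)$. Otherwise $2\Delta(w)$ contains some $w_k$ and lies in $D(w_k,w_k/10)$. Since $D(w_k,w_k/2)\setminus\{w_k\}\subset U$, the circle through $w$ centred at $w_k$ has bounded hyperbolic length. Let $x$ be a real point on this circle. Either $F(x)\le0$, and we use $x$; or $x\in D_j$ with $j\in\mathcal K$, and we continue to $r_j$ inside $2D_j\subset U$. This proves (23).

### 5.5 Orbits that visit $T$ infinitely often

Let $X=\mathbb C\setminus\mathcal B$. Suppose that the orbit of $z\in X$ avoids $\mathbb R$ and visits $T$ infinitely often. We show that $z$ is not a density point of $X$. By (23), $\|DF^n(z)\|\to\infty$.

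We first find, for infinitely many $n$, a disk $\Delta_n\ni z_n$ as in (22) such that the inverse branch $\varphi_n$ of $F^n$ with $\varphi_n(z_n)=z$ is univalent in $2\Delta_n$.

If $z_n$ lies in some $D_k$ with $k\in\mathcal K$ for infinitely many $n$, take those disks. Otherwise take $\Delta_n=\Delta(z_n)$ for large $n$ with $z_n\in T$. The only case to check is that $2\Delta_n$ contains some $w_k$.

In that case let $W$ be the component of $F^{-1}(D(w_k,w_k/2))$ containing $z_{n-1}$. Since $z_{n-1}\notin D_k$, (20) gives $r_k\notin W$. So $F:W\to D(w_k,w_k/2)$ is proper and unbranched, hence conformal. Also $W\subset U$, because $F(\mathcal P)\subset(-\infty,0]$. The remaining $n-1$ pullbacks are therefore univalent too.

Next, $\operatorname{diam}\varphi_n(\Delta_n)\to0$. If not, Koebe's theorems give a fixed disk $D$ about $z$ such that $F^n(D)\subset2\Delta_n\subset\{\operatorname{Re}w>1\}$ for infinitely many $n$. Then $D\cap\mathcal B=\emptyset$. Since all $w_k$ lie in $\mathcal B$, we get $F^n(D)\subset U$ for these $n$. The Schwarz–Pick lemma now contradicts $\|DF^n(z)\|\to\infty$.

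By (22) and Koebe's distortion theorem, $\mathcal B\cap\varphi_n(\Delta_n)$ has area at least $c(\operatorname{diam}\varphi_n(\Delta_n))^2$. So $z$ is not a density point of $X$.

Preimages of null sets under $F$ are null. By Lebesgue's density theorem, almost every point of $X$ therefore has an iterate in
$$Y=\{z:z_n\in\Omega\text{ for all }n\ge0\}.$$

### 5.6 The set $Y$ has area zero

Let $Y_0$ be the intersection of $Y$ with a disk. Since $F$ has order less than $1$, there is an $n_0$ such that $e|z_n|\le e_{n+n_0}$ for all $z\in Y_0$ and all $n$. Put
$$T'=\{|w|\ge e:\ d(w)<\eta(|w|)|w|\}.$$
Let $E_n$ be the set of points whose orbit first enters $T'$ at time $n$. These sets are disjoint.

For $z\in Y_0$ and $n\ge1$, use the pullback $\chi$ of Section 3 with $\lambda=100$. The set of $\zeta\in D(0,50)$ with $z_ne^\zeta\in T'$ has area at least $\eta(e_{n+n_0})$, as one sees by restricting to $0\le\operatorname{Re}\zeta\le1$. For such $\zeta$, (5), (6) and (P1) show that $ze^{\chi(\zeta)}\in E_n$. By (7), the set $\exp^{-1}(E_n)$ thus has relative area at least $c\,\eta(e_{n+n_0})$ in $D(\log z,2\varrho)$.

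With principal logarithms, all these disks lie in one bounded rectangle $Q$, independent of $n$. By Vitali's lemma, a disjoint subfamily has total area at least $\operatorname{la}(Y_0)/25$. Hence
$$|Q|\ge\sum_n|Q\cap\exp^{-1}(E_n)|\ge c\,\operatorname{la}(Y_0)\sum_n\eta(e_{n+n_0}).$$
The last series diverges, so $|Y_0|=0$. Thus $|Y|=0$, and then $|X|=0$.

Since $f^n(z)^q=F^n(z^q)$, almost every $f$-orbit converges to the superattracting fixed point $0$. This proves Theorem B. ∎

## 6. A question of Bergweiler and Chyzhykov

The final remark of [BC] considers functions that satisfy (3) outside a $C_0$-set, with $1/\varepsilon$ an iterated logarithm. It asks whether the exceptional disks can then be chosen so that $\sum_{|a_k|\le r}s_k^2=O(r^2\tilde\varepsilon(r))$, where $1/\tilde\varepsilon$ is another iterated logarithm. The answer is no, so the area hypothesis in Theorem A is not automatic.

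Let $a_k=4^k$ and $s_k=\delta_ka_k$, where $1/4\ge\delta_k\to0$. Put $u(z)=|z|^2$ outside the disks $D(a_k,s_k)$, and inside them put
$$u(z)=|z|^2-|z-a_k|^2+s_k^2+2s_k^2\log(|z-a_k|/s_k).$$
Values and gradients agree on the boundary circles, so $u$ is subharmonic.

By Yulmukhametov's theorem [Y], for every subharmonic $u$ of finite order there is an entire $f$ with $\log|f|=u+O(\log|z|)$ outside disks whose radii have finite sum. For our $u$, this $f$ has completely regular growth with $h\equiv1$, and the error is $O(\log r)$ outside a $C_0$-set.

However, $u<0$ in $D(a_k,s_k\exp(-2/\delta_k^2))$. Any exceptional set must contain these disks, up to a set of finite area. Their areas divided by $a_k^2$ equal $\pi\delta_k^2\exp(-4/\delta_k^2)$, which tends to $0$ as slowly as we please.

## References

[AB] M. Aspenberg and W. Bergweiler, *Entire functions with Julia sets of positive measure*, Math. Ann. 352 (2012), 27–54.

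[B] W. Bergweiler, *Lebesgue measure of Julia sets and escaping sets of certain entire functions*, Fund. Math. 242 (2018), 281–301.

[BC] W. Bergweiler and I. Chyzhykov, *Lebesgue measure of escaping sets of entire functions of completely regular growth*, J. London Math. Soc. (2) 94 (2016), 639–661; arXiv:1510.03628.

[BCu] W. Bergweiler and W. Cui, *Entire functions of small order with escaping sets of measure zero*, arXiv:2612.04909.

[BGLS] L. Buhovsky, A. Glücksam, A. Logunov and M. Sodin, *Translation-invariant probability measures on entire functions*, J. Anal. Math. 139 (2019), 307–339.

[C] W. Cui, *Lebesgue measure of escaping sets of entire functions*, Ergodic Theory Dynam. Systems 40 (2020), 89–116.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[L] B. Ja. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., 1964.

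[M] C. McMullen, *Area and Hausdorff dimension of Julia sets of entire functions*, Trans. Amer. Math. Soc. 300 (1987), 329–342.

[Si] D. J. Sixsmith, *Julia and escaping set spiders' webs of positive area*, Int. Math. Res. Not. 2015, no. 19, 9751–9774.

[St] G. M. Stallard, *Entire functions with Julia sets of zero measure*, Math. Proc. Cambridge Philos. Soc. 108 (1990), 551–557.

[Y] R. S. Yulmukhametov, *Approximation of subharmonic functions*, Anal. Math. 11 (1985), 257–282.

[Z] J.-H. Zheng, *On multiply-connected Fatou components in iteration of meromorphic functions*, J. Math. Anal. Appl. 313 (2006), 24–37.
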